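\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Polarization catastrophe and phase separation in metal-ammonia
solutions: exact results.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean-field theory predicts a polarization catastrophe in a fluid of solvated
electrons. It has been conjectured that the fluid then separates into two
phases if the counter-ions are mobile, but not if they are frozen. We prove
this alternative in two lattice models, keeping the density fluctuations and
the many-body polarization forces to all orders. With the Lorentz local
field, phase separation precedes the catastrophe at every temperature, and
the miscibility gap grows to cover all densities below the critical one. With
quantum oscillators and the exact dipolar coupling, it occurs at low
temperature for every stable value of the polarizability. A negative
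electronic dielectric constant is not required. The proofs rest on a Peierls
estimate that needs neither particle-hole symmetry, nor reflection
positivity, nor any decay of the interactions.
\end{abstract}

Our purpose is to determine what becomes of the polarization catastrophe when
the polarizable carriers are free to rearrange. Qu\'emerais, Raimbault and
Fratini \cite{QRF} described metal-ammonia solutions (MAS) by three classical
fluids: metal ions, cavities, and electrons bound to the cavities with
frequency $\omega_0$. For a uniform fluid of density $n$, the Lorentz local
field gives the static dielectric constant (in Gaussian units)
\begin{equation}\label{CM}
\frac{\varepsilon}{\varepsilon_\infty}=\frac{1+2n/n_H}{1-n/n_H},\qquad
n_H=\frac{3}{4\pi\alpha},\qquad
\alpha=\frac{e^2}{\varepsilon_\infty m_e\omega_0^2}.
\end{equation}
It diverges and changes sign at the Herzfeld density $n_H$ \cite{Herzfeld},
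as it does in the polaron Wigner crystal \cite{FQ}. These authors conjectured
that the negative sign leads to \textit{phase separation} in MAS, where the
ions move, and to \textit{pairing} in the cuprates, where frozen ions prevent
the separation.

The closest later work is that of Chuev, Qu\'emerais and Crain \cite{CQC}.
They identified the dispersion forces between solvated electrons as a cause
of demixing, and computed a spinodal from approximate theories of polarizable
fluids (mean spherical and Pad\'e approximations). To our knowledge the
transition has not been proved to exist. The forces are non-additive and
long-ranged, and no symmetry relates the two phases. Rigorous work on such
asymmetric transitions generally relies on Pirogov--Sinai theory or on
reflection positivity \cite{rigorous}. The nearest precedent that we know is
the model of Biskup and Koteck\'y, a two-dimensional Gaussian field with
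two-valued nearest-neighbour stiffness, whose correlation inequalities were
studied by Buchholz \cite{BK}.

Four results are obtained here: (i) with the local field of ref.~\cite{QRF}
and mobile ions, the fluid demixes \textit{before} the catastrophe,
\textit{at every temperature}; (ii) with the exact dipolar coupling and
quantum oscillators, it demixes below an explicit temperature throughout the
stable range; (iii) with frozen ions there is no macroscopic separation at
any temperature; (iv) in the dipolar model the electronic dielectric function
stays positive at long wavelengths, but is negative at a finite wave vector
\textit{in every configuration with $n>n_H/3$}. The first two are the main
ones.

\medskip
We divide a periodic cube into $N$ cells, centred on a face-centred cubic
(fcc) lattice with nearest-neighbour distance $a$. The density of solvated
electrons in cell $x$ is $n_*j_x/m$, with $j_x\in\{0,\dots,m\}$. A cell with
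$j_x=m$ is called \textit{full}. We write
\[
\rho=\frac{n}{n_*}=\frac1{mN}\sum_xj_x,\qquad y=\frac{n_*}{n_H}<1,
\]
so that the filled lattice reaches the catastrophe as $y\to1$. We vary $y$
through $\alpha$. Charges and dipoles are divided by
$\sqrt{\varepsilon_\infty}$. Mobile ions follow the electrons up to a
fluctuating net charge $q_x$ in each cell, which is treated harmonically, as
in linearized hydrodynamics. Once the harmonic variables are integrated out,
a configuration $j$ has a free energy $W(j)$ and a weight
$\exp[-\beta W(j)+\beta\mu\sum_xj_x]$, where $\beta=1/k_BT$. No approximation
is made in the sum over $j$.

The first model, which we call the \textit{Lorentz model}, is classical and
keeps the local field of ref.~\cite{QRF}. Its energy is
\begin{equation}\label{HL}
H=\sum_x\Big[w(j_x)+\frac{Uq_x^2}{2j_x}
+\frac{2\pi}{\kappa_{j_x}}\int_x\mathbf P^2\Big]
+\frac1{8\pi}\int\mathbf E^2,\qquad \kappa_i=\frac{3yi}{m-yi}.
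\end{equation}
Here $m\ge1$ is arbitrary, $w$ is any local free energy of mixing, and $U>0$
is the osmotic stiffness. An empty cell has $q_x=0$ and $\mathbf P=0$. The
$\mathbf P^2$ term is the spring energy $\mathbf P^2/2n\alpha$ minus the
Lorentz term $2\pi\mathbf P^2/3$, so that $1+\kappa_i$ reproduces (\ref{CM}).
The field $\mathbf E$ derives from the periodic potential created by
$-\nabla\cdot\mathbf P$ and by the charges $q_x$, spread uniformly over their
cells with the mean subtracted.

A hydrodynamic theory needs a cutoff. In each cell we restrict $\mathbf P$ to
the same $r$-dimensional space of vector fields, invariant under inversion.
We require it to resolve one vortex across each face. This means that for two
neighbouring cells there is a smooth divergence-free field $\mathbf v$,
supported in a ball inside their union, whose two halves are allowed fields
and whose normal component on the common face is not identically zero
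\cite{notecut}.

To integrate over $\mathbf P$ and $q$, we note that a Gaussian variable of
variance $\kappa_j$ is a sum of independent ones of variances
$\kappa_i-\kappa_{i-1}$, $1\le i\le j$. The charges split in the same way.
Each \textit{slot} $(x,i)$ thus carries $r+1$ Gaussian variables, and $j$
occupies the slots $S(j)=\{(x,i):i\le j_x\}$. Normalizing by the bare springs
and osmotic terms, we get
\begin{equation}\label{WL}
\beta W=\sum_x\Big[\beta w(j_x)+\frac r2\ln\Big(1-\frac{yj_x}{m}\Big)\Big]
+\frac12\ln\det(1+\Gamma)_{S(j)} .
\end{equation}
Here $\Gamma\ge0$ is the Coulomb matrix of the normalized slot variables, and
a subscript denotes a principal submatrix.

The second model, the \textit{dipolar model}, makes no local-field
approximation. Now $m=1$ and $n_*=\sqrt2/a^3$. Each site of the occupied set
$A$ carries a quantum dipole $\mathbf p_x$ of frequency $\omega_0$ and a
classical charge $q_x$. The potential energy is
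\begin{equation}\label{HD}
\sum_{x\in A}\Big(\frac{\mathbf p_x^2}{2\alpha}+\frac{Uq_x^2}2\Big)+H_{el},
\end{equation}
where $H_{el}$ is the interaction of the point charges and dipoles. Its
Fourier kernels are the Ewald sums of the infinite lattice for
$\mathbf k\ne0$, and zero for $\mathbf k=0$. Let $\mathsf T$ be the
dipole-dipole kernel and $M=1+\alpha\mathsf T$. Cubic symmetry gives
$M_{xx}=1$. We assume that the filled lattice is on the stable side of the
catastrophe, $M\ge g>0$ uniformly in $N$ \cite{notestab}. Since
$\mathsf T(\mathbf k)$ is traceless, we also have $M\le3$.

One electrostatic inequality will be needed. At small $k$, the Ewald sums
give, for twice the Fourier component of
$H_{el}+\sum\mathbf p_x^2/2\alpha$,
\[
\frac{4\pi n_*}{k^2}|q_{\mathbf k}-i\mathbf k\cdot\mathbf p_{\mathbf k}|^2
+\frac{1-y}{\alpha}|\mathbf p_{\mathbf k}|^2
+O\big(|q_{\mathbf k}|^2+k^2|\mathbf p_{\mathbf k}|^2\big).
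\]
In particular $1-y\ge g$. The first term together with
$g|\mathbf p_{\mathbf k}|^2/4\alpha$ is at least a constant times
$|q_{\mathbf k}|^2/k^2$. In the rest of the Brillouin zone all kernels are
bounded and $M\ge g$. Hence there are constants $c,C>0$, independent of $N$,
such that
\begin{equation}\label{el}
H_{el}+\sum_x\frac{\mathbf p_x^2}{2\alpha}\ge
cX-C\sum_xq_x^2+\frac g{4\alpha}\sum_x\mathbf p_x^2,\qquad
X=\sum_{\mathbf k\ne0}\frac{|q_{\mathbf k}|^2}{k^2},
\end{equation}
with a unitary Fourier transform. We take $U>2C$, so that the matrix $K^0$ of
the form (\ref{HD}) is positive definite. Up to a shift of $\mu$, the
Gaussian path integral gives
\begin{equation}\label{WD}
\beta W=\frac12\ln\det K^0_A+\sum_{l\ge1}\ln\det\frac{M_A+u_l^2}{1+u_l^2},
\qquad u_l=\frac{2\pi l\,k_BT}{\hbar\omega_0}.
\end{equation}
This contains the dispersion forces to all orders. In both models
$|W|\le\mathrm{const}\times N$, and $W$ is invariant under translations and
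inversion.

\medskip
Individual many-body terms in $W$ can be repulsive. Nevertheless,
\textit{two solvated electrons attract each other in every environment}. Let
$K$ be a positive definite matrix, and let $1,2$ be two blocks of indices
outside a set $S$. Minimizing the quadratic form over the variables in $S$
leaves the Schur complement
$\Sigma_{ii'}=K_{ii'}-K_{iS}K_S^{-1}K_{Si'}$, with $i,i'\in\{1,2\}$. Setting
$R=\Sigma_{11}^{-1/2}\Sigma_{12}\Sigma_{22}^{-1/2}$, we have
\begin{equation}\label{Kot}
\frac{\det K_{S\cup1\cup2}\,\det K_S}{\det K_{S\cup1}\,\det K_{S\cup2}}
=\frac{\det\Sigma}{\det\Sigma_{11}\det\Sigma_{22}}
=\det(1-RR^{t})\le1,
\end{equation}
which is the Hadamard--Fischer inequality \cite{HJ}. Let $\Delta_x$ denote
the change produced by raising $j_x$ by one. Applying (\ref{Kot}) to each
determinant in (\ref{WL}) and (\ref{WD}) gives the first of the conditions
\begin{equation}\label{hyp}
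\begin{aligned}
\Delta_x\Delta_{x'}W&\le0&&\text{for all }x\ne x',\\
\Delta_x\Delta_{x'}W&\le-J&&\text{for neighbours with }j_x=j_{x'}=m-1 .
\end{aligned}
\end{equation}
Values of $J>0$ will be found below.

The central estimate is the following. \textit{Let $W$ be any function that
satisfies (\ref{hyp}) and is invariant under translations and inversion. Let
$\gamma$ be any set of $|\gamma|$ oriented nearest-neighbour bonds, and let
$E_\gamma$ be the event that each of them points from a full cell to a cell
that is not full. Then, at every chemical potential,}
\begin{equation}\label{Peierls}
\mathrm{Prob}(E_\gamma)\le e^{-\beta J|\gamma|/2}.
\end{equation}

To prove it, we use an operation on replicas. Given configurations
$j^1,\dots,j^\nu$, their \textit{sorted} versions $j^{(1)},\dots,j^{(\nu)}$
are obtained by arranging the $\nu$ values in decreasing order, separately in
each cell. A theorem of Rinott and Saks and of Aharoni and Keich \cite{RS}
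states that, for non-negative functions $f_i$ and $h_i$,
\begin{equation}\label{RSAK}
\begin{gathered}
\prod_if_i(j^i)\le\prod_ih_i(j^{(i)})\quad\text{for all }j^1,\dots,j^\nu\\
\Longrightarrow\quad\prod_i\sum_jf_i(j)\le\prod_i\sum_jh_i(j).
\end{gathered}
\end{equation}
Let $b(j)$ count the bonds joining two full cells. By (\ref{hyp}),
$W_0=W+Jb$ has non-positive mixed differences. Therefore $W_0(j)+W_0(j')$
cannot increase when $j$ and $j'$ are replaced by their cell-wise maximum and
minimum. Sorting is a succession of such replacements, so it cannot increase
$\sum_iW_0(j^i)$. It also conserves the total number of electrons.

Now take $\nu=2N$ replicas, one for each map $\sigma:x\mapsto\pm x+x_0$, and
let $j^\sigma$ be any configuration in $E_{\sigma\gamma}$. Suppose that
$\gamma$ has $\gamma_d$ bonds along the lattice axis $d$, and consider any
bond $\{x,x'\}$ along that axis. Each of these $\gamma_d$ bonds is sent to
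$(x,x')$ by exactly one $\sigma$, and to $(x',x)$ by exactly one $\sigma$.
Thus at least $\gamma_d$ replicas have $x$ full and $x'$ not full, and at
least $\gamma_d$ have the reverse. After sorting, the number of replicas with
both cells full is the smaller of the numbers with $x$ full and with $x'$
full. It has therefore grown by at least $\gamma_d$. There are $N$ bonds
along each axis, so
\[
\sum_iW(j^{(i)})\le\sum_\sigma W(j^\sigma)-JN|\gamma| .
\]
The premise of (\ref{RSAK}) then holds if $f_\sigma$ is the Gibbs weight
restricted to $E_{\sigma\gamma}$, and each $h_i$ is the Gibbs weight times
$e^{-\beta J|\gamma|/2}$. All the events $E_{\sigma\gamma}$ have the same
probability, and taking the $2N$-th root gives (\ref{Peierls}).

\medskip
A miscibility gap follows by Peierls' argument \cite{Peierls}. Set
\[
t=2e^{-\beta J/2},\qquad \delta=\frac{2t^6}{1-t^4},
\]
and suppose $t<1$. A $\{111\}$ plane is a periodic triangular lattice. In it,
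the walls between full and non-full cells are disjoint loops on the dual
honeycomb lattice. A loop of length $\ell$ through a given edge is specified
by $\ell-1$ binary choices, and no such sequence is the beginning of another.
Hence $\sum2^{-(\ell-1)}\le1$ over these loops. By (\ref{Peierls}), the loops
through a given edge with $\ell\ge\ell_0$, and with full cells on a
prescribed side, have total probability at most $t^{\ell_0}/2$. In
particular, loops that wind around the box have vanishing probability as
$N\to\infty$.

Let $x$ be full and $x'$ not full, both in this plane. If no loop winds, then
either $x$ is surrounded by a loop with full cells along its inner side, or
$x'$ is surrounded by a loop with non-full cells along its inner side. Lift a
loop around $x$ to the infinite plane, and let $x+i\mathbf d$ be the last
enclosed site on a fixed nearest-neighbour ray. The loop crosses the next
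bond of the ray. It also crosses at least twice each of $i+1$ lattice lines
in each of the two other directions, and at least twice the line of the ray,
so that $\ell\ge4i+6$. Summing over $i\ge0$ and over the two alternatives
bounds the probability by $t^6/(1-t^4)+o(1)$.

Any two fcc sites can be joined by one displacement in a $(111)$ plane and
one in a $(11\bar1)$ plane. So the probability that $x$ is full and $x'$ is
not is at most $\delta+o(1)$ for all pairs. Averaging over the pairs, we find
for the fraction $\phi$ of full cells
\begin{equation}\label{phi}
\langle\phi(1-\phi)\rangle\le\delta+o(1).
\end{equation}

The functions $N^{-1}\ln Z(\mu)$ are convex, uniformly Lipschitz and bounded
at fixed $\mu$. They converge along subsequences, and what follows holds for
every such limit. Where the limit is differentiable, $\rho$ concentrates on a
single value $\rho(\mu)$, which increases from $0$ to $1$. Every
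configuration obeys $(1-\phi)/m\le1-\rho\le1-\phi$, so (\ref{phi}) gives
\[
(1-\rho)\,[1-m(1-\rho)]\le\delta .
\]
For $\delta<1/(4m)$ this excludes an interval around $1-\rho=1/(2m)$. We
conclude that \textit{if $\delta<1/(4m)$, the density jumps at some chemical
potential $\mu_*$, from $\rho_-$ to $\rho_+$, with}
\begin{equation}\label{gap}
\rho_-\le1-\frac1m+2\delta,\qquad\rho_+\ge1-2\delta .
\end{equation}
Equivalently, the free energy as a function of density has a straight segment
on $[\rho_-,\rho_+]$.

\medskip
We now estimate $J$ in the Lorentz model. Near the catastrophe a closed
vortex of polarization costs almost nothing, whereas half a vortex carries
charge and remains expensive. Apply (\ref{Kot}) to the top slots of two
neighbours $x,x'$, with any occupation of the other cells. Let $\xi_1,\xi_2$
be the amplitudes in these slots that produce the two halves
$\mathbf v_1,\mathbf v_2$ of the vortex. Let $E_\pm$ be the energy of
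$(\xi_1,\pm\xi_2)$, minimized over all the other occupied slots. Since
$2|\xi_1\Sigma_{12}\xi_2|\le
\|R\|(\xi_1\Sigma_{11}\xi_1+\xi_2\Sigma_{22}\xi_2)$, we have
$\|R\|\ge|E_+-E_-|/(E_++E_-)$, and therefore
\begin{equation}\label{ratio}
\det(1-RR^t)\le1-\|R\|^2\le4E_+/E_- .
\end{equation}
The closed vortex creates no field. Setting the other slots to zero gives,
with $L^2$ norms,
\[
E_+\le\frac{2\pi\|\mathbf v\|^2}{\kappa_m-\kappa_{m-1}}
\le\frac{2\pi m(1-y)}{3y}\|\mathbf v\|^2 .
\]

The field $\mathbf v_1-\mathbf v_2$ leaves a charge on the common face. We
can thus choose a smooth function $\psi$, supported inside the union of the
two cells, with $\|\nabla\psi\|=1$ and
$\eta=\int(\mathbf v_1-\mathbf v_2)\cdot\nabla\psi\ne0$. As $\eta$ involves
only the values of $\psi$ on the face, we can also require $\psi$ to have
zero integral over each cell. Then $\psi$ couples neither to the charges $q$
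nor to the polarization of other cells. Let $\mathbf P'$ be the polarization
in the lower slots of $x$ and $x'$, and $\eta'=\int\mathbf P'\cdot\nabla\psi$.
By the Schwarz inequality, the field energy is at least
$(\int\mathbf E\cdot\nabla\psi)^2/8\pi=2\pi(\eta+\eta')^2$, and the local
energy of these slots is at least $2\pi\eta'^2/\kappa_{m-1}$. (For $m=1$,
$\eta'=0$.) Minimizing over $\eta'$ and using $\kappa_{m-1}\le3(m-1)$, we get
\[
E_-\ge\frac{2\pi\eta^2}{1+\kappa_{m-1}}\ge\frac{2\pi\eta^2}{3m}.
\]
By (\ref{ratio}), condition (\ref{hyp}) holds with
\begin{equation}\label{JL}
\beta J=\frac12\ln\frac{y}{C_0m^2(1-y)},
\end{equation}
where $C_0$, the largest value of $4\|\mathbf v\|^2/\eta^2$ over the faces,
depends only on the cutoff.

This gives result (i). \textit{In the Lorentz model there is a number
$y_0<1$, depending on $m$ and on the cutoff but not on $T$, $U$ or $w$, such
that the fluid has a miscibility gap whenever $y_0<y<1$. As $y\to1$ at fixed
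$T$, $U$ and $w$,}
\begin{equation}\label{main}
1-\rho_+=O\big((1-y)^{3/2}\big),\qquad\rho_-\to0 .
\end{equation}

Only the last limit does not follow at once from (\ref{gap}) and (\ref{JL}).
To prove it, let $C$ denote constants independent of $N$ and of
$y\in[\frac12,1)$. The Schur complement of a single slot lies between $1$ and
its diagonal block in $1+\Gamma$. That block has determinant at most
$C(1+\kappa_i)^r$, because the Coulomb energy of $\mathbf P$ is at most
$2\pi\|\mathbf P\|^2$. Since $(1-y)(1+\kappa_m)\le3$, eq.~(\ref{WL}) gives
$\beta\Delta_xW\le C$ for every step. It also gives $\beta\Delta_xW\ge-C$ for
steps that do not fill the cell.

Filling two adjacent non-full cells therefore changes $\beta W$ by at most
$C-\beta J$. Fix $\mu_0<0$. For all $\mu\ge\mu_0$, the probability that two
given neighbours are both non-full is at most
$m^2\exp(C+2m\beta|\mu_0|-\beta J)$. This tends to zero as $y\to1$, so that
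$\langle\phi\rangle\ge\frac12-o(1)$. For $\mu<\mu_*$, on the other hand,
$1-\phi\ge1-\rho>1/(2m)$ with probability tending to one as $N\to\infty$, and
(\ref{phi}) gives $\langle\phi\rangle\le2m\delta$ in that limit. Since
$\delta\to0$, it follows that $\mu_*\to-\infty$. Finally, the lower bound on
$\Delta_xW$ shows that for $\mu<\mu_*$ a cell is partly filled with
probability at most $me^{C+\beta\mu_*}$. Thus
$\rho_-\le2m\delta+me^{C+\beta\mu_*}\to0$.

The uniform fluid for which (\ref{CM}) was derived thus ceases to be an
equilibrium state. At any temperature and any fixed ratio $0<n/n_H<1$, it
demixes once the local density is allowed to come close enough to $n_H$.

\medskip
The logarithm in (\ref{JL}) arises because the Lorentz field softens all
transverse modes together. In the dipolar model these modes disperse, and we
draw the attraction from the quantum terms $l\ge1$ of (\ref{WD}) instead.
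Apply (\ref{Kot}) to $K=M+u^2$ and to two neighbours $x,x'$. As
$\Sigma_{11},\Sigma_{22}\le1+u^2$,
\[
-\ln\det(1-RR^t)\ge\mathrm{Tr}\,RR^t\ge
\frac{1}{(1+u^2)^2}\sum_{i=1}^3(\mathbf e_i\Sigma_{12}\mathbf e_i)^2 ,
\]
where the $\mathbf e_i$ are orthonormal and $\mathbf e_1$ lies along the
bond. For $N\to\infty$, the direct part of $\mathbf e_i\Sigma_{12}\mathbf e_i$
has modulus $\tau_is$, with $\tau=(2,1,1)$ and
$s=\alpha/a^3=3y/(4\pi\sqrt2)<0.169$.

It remains to bound the screening by an arbitrary set $S$ of other
oscillators. Put $h=M_{Sx}\mathbf e_i$, $\xi=(M_S+u^2)^{-1}h$ and
$B=h\cdot\xi=\xi M_S\xi+u^2|\xi|^2$. The positivity of $M$ implies
$hM_S^{-1}h\le1$. The Schwarz inequality then gives $B^2\le\xi M_S\xi$ and
$B^2\le|h|^2|\xi|^2$, so that
\[
B\le\frac{|h|^2}{|h|^2+u^2}.
\]
The fcc lattice sum $\sum_{z\ne0}(a/|z|)^6=14.454$ gives
$\alpha^2(\mathsf T^2)_{xx}\to28.91\,s^2$. Removing the term of $x'$, we find
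$|h|^2\le\nu_is^2$ for large $N$, with $\nu=(25,28,28)$. The same bound on
$B$ holds at $x'$, and hence, by the Schwarz inequality, for the screening
part of $\mathbf e_i\Sigma_{12}\mathbf e_i$. For large $N$, condition
(\ref{hyp}) therefore holds with any $J$ smaller than
\begin{equation}\label{JD}
J_D=k_BT\sum_{l\ge1}\sum_{i=1}^3\frac1{(1+u_l^2)^2}
\Big[\tau_is-\frac{\nu_is^2}{\nu_is^2+u_l^2}\Big]_+^2 ,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. This expression does not contain
$g$, and so survives up to the catastrophe.

To make it explicit, set $\zeta=(1+u^2)^{-1/2}$ and
$F_\theta(u)=\zeta^4[1-\theta\zeta^2]_+^2$. For $u\ge1$ the ratio
$s/(\nu_is^2+u^2)$ is at most its value at $s=0.169$. This shows that the sum
over $i$ in (\ref{JD}) is at least $s^2(4F_{2.4}+2F_5)$. The function
$F_\theta$ has a single maximum, equal to $1/(16\theta^2)$, and
\[
\int_0^\infty F_\theta\,du\ge
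\int_0^{\theta^{-1/2}}\zeta^2(1-\theta\zeta^2)^2d\zeta
=\frac8{105}\,\theta^{-3/2}.
\]
Replacing the Riemann sum of step $u_1$ by the integral costs at most $u_1$
times the maximum. For $k_BT\le0.01\,\hbar\omega_0$ we obtain
\[
J_D\ge\frac{\hbar\omega_0s^2}{2\pi}(0.0955-0.0485\,u_1)
>4\times10^{-4}\,y^2\hbar\omega_0 .
\]
If $\beta J\ge2\ln3$, then $t\le2/3$ and $\delta\le128/585<1/4$. This gives
result (ii). \textit{Throughout its stable range, the dipolar model has a
miscibility gap for}
\begin{equation}\label{Tstar}
k_BT\le1.8\times10^{-4}\,y^2\,\hbar\omega_0 ,
\end{equation}
\textit{with $\rho_-\le2\delta$ and $\rho_+\ge1-2\delta$, where $\delta$ is
evaluated at $J=4\times10^{-4}y^2\hbar\omega_0$ and vanishes as
$e^{-3\beta J}$} \cite{notesolv}.

\medskip
The situation is different when the ions are frozen. The frustration of phase
separation by Coulomb forces is well known \cite{EK}, and we only have to
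check that the polarization does not undo it. In either model, fix the ions
in an arbitrary configuration $j^+$, and let the electrons move with
$\sum j_x=\sum j_x^+$. The charge $q_x$ is now proportional to $j_x^+-j_x$,
and the osmotic term is absent. The free energy $\mathcal F(j)$ is the
minimum over the polarization of the electrostatic and spring energies, plus
local and fluctuation terms bounded by a constant times $N$.

The minimum vanishes for $j=j^+$. In general it is at least $cX-CN$. In the
dipolar model this is (\ref{el}). In the Lorentz model the field of
$\mathbf P$ has norm at most $4\pi\|\mathbf P\|$, so the minimum is at least
the bare Coulomb energy divided by $1+\kappa_m$. The configurational entropy
is at most $k_BN\ln(m+1)$, whence
$\langle\mathcal F\rangle\le\mathcal F(j^+)+k_BTN\ln(m+1)$ and
$\langle X\rangle\le C'N$. This gives result (iii). \textit{With frozen ions,
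at any temperature and any stable $y$,}
\begin{equation}\label{frozen}
\frac1N\sum_{|\mathbf k|\le k_0}\langle|q_{\mathbf k}|^2\rangle\le C'k_0^2
\qquad\text{\textit{for all }}k_0,
\end{equation}
\textit{with $C'$ independent of $N$ and $j^+$.} The electron density follows
that of the ions on large scales, so macroscopic separation is impossible.
Droplets or stripes of finite size are not excluded.

\medskip
We turn finally to the sign of the dielectric constant. In the dipolar model,
the longitudinal response of the bound electrons at fixed $A$ and $q$ is
\[
\chi(\mathbf k)\equiv1-\frac{\varepsilon_\infty}{\varepsilon(\mathbf k)}
=\frac{3y}N\,f^\dagger M_A^{-1}f
=\frac{3y}N\max_{p}\frac{|f^\dagger p|^2}{p^\dagger Mp},
\qquad f_x=\hat{\mathbf k}\,e^{i\mathbf k\cdot x},
\]
where $p$ is supported in $A$. For $\mathbf k$ along a cube axis, $f$ is by
symmetry an eigenvector of $M$. Its eigenvalue $\lambda_k$ tends to $1+2y$ as
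$k\to0$. Normalize $p=f+p_\perp$, with $f^\dagger p_\perp=0$. Then
$|p_\perp|^2\ge N(1-\rho)/\rho$, with equality when $p=f/\rho$ on $A$. From
$g\le M\le3$ we get, for every configuration, bounds of the variational type
familiar for composites \cite{HS}:
\begin{equation}\label{bounds}
\frac{3y\rho}{\lambda_k\rho+3(1-\rho)}\le\chi(\mathbf k)\le
\frac{3y\rho}{\lambda_k\rho+g(1-\rho)} .
\end{equation}
Since $3y<1+2y$, \textit{the long-wavelength dielectric constant is positive
at all densities}. At low temperature it jumps at $\mu_*$, from a value
exponentially close to $\varepsilon_\infty$ to one exponentially close to
$\varepsilon_\infty(1+2y)/(1-y)$. This jump replaces the continuous rise
(\ref{CM}).

Consider next the three orthogonal wave vectors $(1,0,0)$, $(0,1,1)$ and
$(0,1,-1)$, in units of $\sqrt2\pi/a$. They differ by reciprocal lattice
vectors, so they have the same phase on each site. As $\mathsf T_{xx'}$ is
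traceless, $\sum_if_i^\dagger M_Af_i=3|A|$. The inequality
$f^\dagger M_A^{-1}f\ge|A|^2/f^\dagger M_Af$ and the convexity of the inverse
then give
\begin{equation}\label{neg}
\frac13\sum_{i=1}^3\frac{\varepsilon_\infty}{\varepsilon(\mathbf k_i)}
\le1-\frac{3n}{n_H}.
\end{equation}
This completes result (iv). \textit{For $n>n_H/3$, every configuration has a
negative static dielectric function at one of these wave vectors.} Negative
values at finite $k$ are known for crystals and polar liquids \cite{DKM}, and
the right-hand side of (\ref{neg}) is the value for independent dipoles. The
inequality shows that no positional correlations can delay the change of
sign.

The sign is not what drives the demixing, however. In the dipolar model
$\chi\le3y/g$ for all $\mathbf k$. For small $y$ the electronic dielectric
function is therefore positive everywhere, and result (ii) still applies.

\medskip
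These results are exact for the models, which remain idealized. Positions are
discretized, the ionic charge fluctuations are Gaussian, and the springs are
harmonic. The dense phase is consequently an insulator, and neither
metallization nor pairing has been addressed. The absence of a critical
temperature in (i) depends on the $k$-independent local field and on the
stated cutoff condition. The bound (\ref{Tstar}) assumes the worst possible
screening on every bond. It gives about $2$~K for $\hbar\omega_0=0.9$~eV and
$y$ near $1$, against an observed consolute point near $230$~K in
Na--NH$_3$, so it proves that the transition exists without locating it.
Inequality (\ref{neg}) treats the dipoles as points.

Within these limits, two conclusions stand: (i) the mobility of the
counter-ions does decide between macroscopic separation and its absence, as
conjectured in ref.~\cite{QRF}; (ii) the separation occurs on the stable side
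of the polarization catastrophe, where the fluctuations of the polarization
suffice to cause it.

\begin{thebibliography}{99}
\bibitem{QRF} P. Qu\'emerais, J.-L. Raimbault and S. Fratini,
arXiv:cond-mat/0209459 (2002).
\bibitem{Herzfeld} K. F. Herzfeld, Phys. Rev. \textbf{29}, 701 (1927).
\bibitem{FQ} S. Fratini and P. Qu\'emerais, Eur. Phys. J. B \textbf{29}, 41
(2002).
\bibitem{CQC} G. N. Chuev, P. Qu\'emerais and J. Crain, arXiv:0707.4216
(2007). The instability of the metallic side is treated by G. N. Chuev and
P. Qu\'emerais, arXiv:cond-mat/0701402 and arXiv:0712.1284.
\bibitem{rigorous} S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys.
\textbf{25}, 1185 (1975); J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon,
Commun. Math. Phys. \textbf{62}, 1 (1978). For recent liquid-vapour results
see Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825, and
D. Dereudre and C. Renaud-Chan, arXiv:2602.11078.
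\bibitem{BK} M. Biskup and R. Koteck\'y, Probab. Theory Relat. Fields
\textbf{139}, 1 (2007); S. Buchholz, ibid. \textbf{179}, 969 (2021). There,
as in result (i), a Gaussian determinant produces coexistence at large
contrast.
\bibitem{notecut} For example, the three uniform fields and one half-vortex
for each of the twelve faces give $r=15$. A cell of this model should be
thought of as holding several electrons when full.
\bibitem{notestab} Long transverse waves have eigenvalue $1-y$. Numerical
lattice sums indicate that this is the lowest one for the fcc lattice, so
that the assumption amounts to $y<1$: J. M. Luttinger and L. Tisza, Phys.
Rev. \textbf{70}, 954 (1946); M. H. Cohen and F. Keffer, Phys. Rev.
\textbf{99}, 1128 (1955). The proofs do not use this fact. Since $\mathsf T$
is bounded, one can in any case take $g\to1$ as $y\to0$.
\bibitem{HJ} Also called Koteljanskii's inequality; see R. A. Horn and
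C. R. Johnson, \textit{Matrix Analysis} (Cambridge University Press),
Sec.~7.8.
\bibitem{RS} Y. Rinott and M. Saks, Combinatorica \textbf{13}, 269 (1993);
R. Aharoni and U. Keich, Discrete Math. \textbf{152}, 1 (1996). The case
$\nu=2$ is the four functions theorem of Ahlswede and Daykin. N. Ruozzi, Adv.
Neural Inf. Process. Syst. \textbf{25} (2012), used a variant on replicas to
bound Bethe partition functions. We have not found the estimate
(\ref{Peierls}) in the literature.
\bibitem{Peierls} R. Peierls, Proc. Cambridge Philos. Soc. \textbf{32}, 477
(1936). For excluded intervals derived from reflection positivity, see
M. Biskup and R. Koteck\'y, arXiv:math-ph/0505011.
\bibitem{notesolv} The static term of (\ref{WD}) entered only through the
positivity of $K^0$. Result (ii) is therefore unchanged if the slow
polarization of the solvent is included by multiplying $H_{el}$ in that term
by $\varepsilon_\infty/\varepsilon_s$.
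\bibitem{EK} V. J. Emery and S. A. Kivelson, Physica C \textbf{209}, 597
(1993).
\bibitem{HS} Z. Hashin and S. Shtrikman, J. Appl. Phys. \textbf{33}, 3125
(1962).
\bibitem{DKM} O. V. Dolgov, D. A. Kirzhnits and E. G. Maksimov, Rev. Mod.
Phys. \textbf{53}, 81 (1981); P. A. Bopp, A. A. Kornyshev and G. Sutmann,
Phys. Rev. Lett. \textbf{76}, 1280 (1996).
\end{thebibliography}
\end{document}
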